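\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ob}{\omega_{\rm b}}
\begin{document}

\title{Boson peak of weakly interacting oscillators under pressure:\\ an asymptotically exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boson peak of glasses has been attributed to an instability of weakly interacting quasi localized vibrations, and its shift with pressure $P$ to the random forces that pressure exerts on them. In three dimensions this picture has rested on single-oscillator estimates and on simulation. We solve the interacting lattice model, with random $1/r^3$ couplings of strength $J$ and a bare density of states $\propto\omega^n$, $1\le n<3$, in the limit of small $J$. We prove that the spectrum around the peak approaches an explicit function without adjustable parameters. The internal forces are Lorentzian, but they come from rare pairs of soft oscillators. As a result the peak frequency at low pressure is $\propto J^{(2n+5)/6}$, instead of the accepted $J^{1+n/3}$. For bounded deformation potentials the initial shift is quadratic in $P$, not linear. At high pressure we establish the $P^{1/3}$ law and find its prefactor.
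\end{abstract}
\maketitle

\section{Introduction}

Glasses have more low frequency vibrations than the Debye model allows. The excess appears as a maximum of $g(\omega)/\omega^2$, the Boson peak (BP), where $g(\omega)$ is the density of states (DOS). Compression moves the peak upwards, and more strongly than the change of the sound velocities would suggest.\cite{niss,hong}

Gurevich, Parshin and Schober\cite{GPS03} explained the BP by the elastic interaction of quasi localized vibrations (QLV). A coupling of strength $J$ destabilizes the QLV below a frequency $\omega_c\propto J$. Anharmonicity stabilizes them in displaced positions and leaves a linear DOS. The displacements create random internal forces of some width $f_0$. Below $\ob\sim f_0^{1/3}$ these forces turn the linear DOS into the $\omega^4$ law of the soft potential model.\cite{IKP,GC} For a bare DOS $\propto\omega^n$ the estimate was $f_0\propto J^{n+3}$, that is, $\ob\propto J^{1+n/3}$. The picture was later extended to two-level systems.\cite{PSG07}

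In Ref.~\onlinecite{GPS05} the same authors added random forces proportional to $P$. They assumed distributions for both kinds of force and treated a single oscillator. Their main result was
\begin{equation}
\ob(P)=\ob(0)\,(1+|P|/P_0)^{1/3}.
\label{old}
\end{equation}

More recent theory has concentrated on a mean-field version of the model. Its $\omega^4$ tail and its peak have been studied by replica methods, scaling arguments and simulation.\cite{rainone,bouch,moriel,suda,pettinari} There the internal forces are Gaussian, and the spatial structure of the interaction is lost. To our knowledge no controlled calculation of the BP exists for the three-dimensional model. The obstacle is that the displaced oscillators form a frustrated system with long-range couplings, whose ground state is unknown.

In the present paper we give such a calculation for weak coupling. It uses inequalities that hold whatever the arrangement of the displaced oscillators. The reduction to one oscillator turns out to be exact, and so does the $P^{1/3}$ law. The size of the internal forces and the low pressure law have to be changed.

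\section{Interacting quasi localized vibrations}

We take the model simulated in Refs.~\onlinecite{GPS03} and \onlinecite{GPS05}. Oscillators of unit mass occupy a periodic simple cubic lattice of $N$ sites, and
\begin{equation}
U(x)=\sum_j\Big(\frac{\kappa_jx_j^2}{2}+\frac{x_j^4}{4}-P\Lambda_jx_j\Big)-\frac12\sum_{j\ne k}J_{jk}x_jx_k,
\qquad J_{jk}=\frac{Jg_{jk}}{r_{jk}^3}.
\label{U}
\end{equation}
The random parameters are independent:
\begin{itemize}
\item The $g_{jk}=g_{kj}$ are uniform on $[-\frac12,\frac12]$.
\item The stiffnesses $\kappa_j$ have density $p(\kappa)=a\kappa^{a-1}$ on $[0,1]$, with $a=(n+1)/2$. This is a bare DOS $\propto\omega^n$. We assume $1\le n<3$, that is, $1\le a<2$.
\item The deformation potentials $\Lambda_j$ have an even density $D(\Lambda)$ of bounded variation, supported in $[-1,1]$. Elastic constants are absorbed in $P$.
\end{itemize}

The couplings are kept up to a distance $R$, at most the diameter of the sample. If $R$ equals the diameter there is no cutoff. Otherwise $N$ may be arbitrarily large. We let $J\to0$ with
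\begin{equation}
J^{n+1}R^3\to\infty,\qquad \ln R=J^{-o(1)},\qquad P\ge J^{1/4}f_0,\qquad P/J^3\to0,
\label{cond}
\end{equation}
where $f_0$ is given below. Any large power of $1/J$ is an admissible $R$. The ratio $P/f_0$ may tend to zero, to a constant or to infinity. The last condition means $\ob\ll\omega_c$. The frequency scale of the problem is
\[
b=(f_0+P)^{1/3},\qquad J^{11/6}\ll b\ll J .
\]

Let $H$ be the Hessian of $U$ at its global minimum. Let ${\cal N}(\omega)$ be the mean number, per site, of eigenvalues of $H$ below $\omega^2$. Our result is the following.

\medskip\noindent{\bf Theorem.} {\em Under the conditions (\ref{cond}), and for any fixed $\omega/b>0$,
\begin{equation}
{\cal N}(\omega)=\int_0^\omega g_P(\omega')\,d\omega'+o(J^{n-1}b^2),\qquad
g_P(\omega)=2\sqrt2\,p_0\,\omega^4\int_0^1dv\,F_P\Big(\frac{\omega^3v(1-v^2)}{\sqrt2}\Big).
\label{main}
\end{equation}
Here
\begin{equation}
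F_P(f)=\frac1\pi\int\frac{f_0\,D(\Lambda)\,d\Lambda}{(f-P\Lambda)^2+f_0^2},\qquad
f_0=c_nJ^{\,n+5/2},\qquad p_0=aJ^{n-1}\av{S^{a-1}}.
\label{par}
\end{equation}
The constant $c_n$ is given by Eq.~(\ref{cn}), and $S=\sum_{j\ne i}g_{ij}^2/(r_{ij}^6\kappa_j)$ is summed over the infinite lattice.}
\medskip

The leading term of ${\cal N}$ has the scale $J^{n-1}b^2$. For $n=1$ we have $p_0=1$. In general $p_0$ is finite, because $\av{S^\alpha}\le\sum_jr_{ij}^{-6\alpha}\av{\kappa^{-\alpha}}<\infty$ for $\frac12<\alpha<1$.

The proof occupies Secs.~\ref{forces}--\ref{dos} and Appendices \ref{appA} and \ref{appB}. Constants $C$ do not depend on $J$, $N$, $R$ or $P$. We write $Y\prec Z$ if $Y\le C_\epsilon J^{-\epsilon}Z$ for every $\epsilon>0$. We put $\|u\|=\sum_j|u_j|$ and $K={\rm diag}\,\kappa-(J_{jk})$. Finally $\bar J=J\sum_{0<r_{jk}\le R}r_{jk}^{-3}$, so that $\sum_k|J_{jk}|\le\bar J\prec J$.

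The minimum of $U$ is concave in the external forces, hence differentiable almost everywhere. The ground state is therefore almost surely unique. By Sard's theorem $H$ is almost surely positive definite.

\section{Distribution of the internal forces}
\label{forces}

Remove one site $i$. We call the rest the cavity system and denote its energy by $U^c$ and its ground state by $y$. The couplings $\delta_j=J_{ij}$ are independent of $y$. The internal force at the empty site is $\delta\cdot y$.

\subsection{A bound on the displacements}

For $0<\varphi\le J^2$ let $X$ be the positive solution of
\begin{equation}
\kappa_jX_j+X_j^3/4=\sum_k|J_{jk}|X_k+\varphi .
\label{X}
\end{equation}
It exists by monotone iteration, since zero is a subsolution and a large constant is a supersolution. For $t\ge1$ it has the comparison property
\begin{equation}
\kappa_j|z_j|+|z_j|^3/4\le\sum_k|J_{jk}||z_k|+t\varphi\ \ \text{for all }j
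\quad\Longrightarrow\quad |z_j|\le tX_j\ \ \text{for all }j.
\label{comp}
\end{equation}
Indeed, suppose that $t'=\max_j|z_j|/X_j>t$. At the maximizing site, Eqs.~(\ref{X}) and (\ref{comp}) give $t'^3<t'$, which is impossible.

Thus $X$ bounds every equilibrium state in external forces not exceeding $\varphi$. Removing a site can only decrease $X$. Applying Eq.~(\ref{X}) first at the largest $X_j$ and then at an arbitrary site gives
\begin{equation}
X_j\le\bar Xe_j,\qquad \bar X=3\bar J^{1/2},\qquad e_j=\min(1,2\bar J/\kappa_j),\qquad\av{e_j}\prec J.
\label{Xbar}
\end{equation}
The mean of $X_j$ is much smaller than $\bar X$. We show in Appendix \ref{appA} that
\begin{equation}
\av{X_j}\prec J^{2a+1/2}+\varphi .
\label{meanX}
\end{equation}

\subsection{Unstable pairs}

Two oscillators with coupling $I$ have the energy $V=(\kappa x^2+\kappa'x'^2)/2+(x^4+x'^4)/4-Ixx'$. Its minimum $(\xi,\xi')$ is at the origin if $\kappa\kappa'\ge I^2$. Otherwise it is a nonzero solution of
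\[
(\kappa+\xi^2)\xi=I\xi',\qquad(\kappa'+\xi'^2)\xi'=I\xi .
\]
In both cases $|\xi|,|\xi'|\le|I|^{1/2}$, and
\begin{equation}
V(x,x')-V(\xi,\xi')\ge\tfrac14(x^2-\xi^2)^2+\tfrac14(x'^2-\xi'^2)^2 .
\label{Vstab}
\end{equation}
The two sides differ by the nonnegative form $[(\kappa+\xi^2)x^2+(\kappa'+\xi'^2)x'^2]/2-Ixx'$.

It is easy to see which pairs matter. Consider neighbors with $\kappa\le\kappa'$. The fraction that is unstable is of order $J^{2a}$ in each logarithmic interval of $\kappa'$ between $J$ and $1$. The displacement is of order $J/\sqrt{\kappa'}$. The estimate of Ref.~\onlinecite{GPS03} retains $\kappa'\sim1$, a soft oscillator among stiff ones. Pairs with $\kappa\sim\kappa'\sim J$ are as numerous, and their displacements are larger by a factor $J^{-1/2}$.

To make this precise, call $\{j,k\}$ a {\em soft pair} if $r_{jk}\le J^{-1/40}$ and $\kappa_j,\kappa_k\le J^{39/40}$. Let $\xi_j\ge0$ be the absolute displacement of $j$ in the isolated pair, summed over the soft pairs of the cavity system that contain $j$. Appendix \ref{appA} shows that
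\begin{equation}
\big\langle\big||y_j|-\xi_j\big|\big\rangle\prec J^{2a+1/2+1/160}+P .
\label{struct}
\end{equation}

\subsection{The Lorentzian and its width}

The signs of the $y_j$ encode the unknown glassy order. They do not affect the law of $\delta\cdot y$, because the $\delta_j$ are symmetric and independent of $y$. We may therefore replace $y_j$ by $|y_j|$, even when the $\kappa_j$ and $|\delta_j|$ are held fixed. By Eq.~(\ref{struct}), the further replacement by $\xi_j$ costs $o(b^3)$ in the mean.

What remains is a sum over rare, distant pairs. In Appendix \ref{appB} we show that it becomes a Holtsmark sum, and that it is asymptotically independent of
\[
S_i=J^{-2}\sum_j\delta_j^2/\kappa_j ,
\]
whose law tends to that of $S$. Poisson sources of density $n_s$ and symmetric strength $Z$ produce a field $\sum Z/r^3$ that is Lorentzian of width $(2\pi^2/3)n_s\av{|Z|}$ (see Appendix B of Ref.~\onlinecite{GPS03}). A pair has $Z=J(g'\xi+g''\xi')$, where $g'$ and $g''$ belong to its two couplings to site $i$. Hence
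\begin{equation}
f_0=\frac{\pi^2}{3}J\sum_{{\bf d}\ne0}\int_0^\infty\!\!\int_0^\infty d\kappa\,d\kappa'\,a^2(\kappa\kappa')^{a-1}\av{|g'\xi+g''\xi'|},\qquad I=\frac{Jg}{|{\bf d}|^3}.
\label{f0}
\end{equation}

The half $|\xi'|\le|\xi|$ of the unstable region is parametrized by $0<q,\sigma<1$:
\[
\xi^2=|I|q\sigma,\quad|\xi'|=q|\xi|,\quad\kappa=|I|q(1-\sigma),\quad\kappa'=|I|\frac{1-q^4\sigma}{q},\quad
d\kappa\,d\kappa'=I^2\frac{1+q^4+2q^4\sigma}{q}\,dq\,d\sigma .
\]
With $\av{|g'+qg''|}=(3+q^2)/12$ we obtain $f_0=c_nJ^{n+5/2}$, where
\begin{align}
c_n&=\frac{\pi^2a^2}{3}\,\frac{2^{-n-3/2}}{n+5/2}\;{\cal I}_n\sum_{{\bf d}\ne0}|{\bf d}|^{-3n-9/2},
\label{cn}\\
{\cal I}_n&=\frac16\int_0^1\!\!\int_0^1dq\,d\sigma\sqrt{\frac{\sigma}{q}}\,\big[(1-\sigma)(1-q^4\sigma)\big]^{a-1}(1+q^4+2q^4\sigma)(3+q^2).\nonumber
\end{align}
For $n=1$ we have ${\cal I}_1=320/351$ and $c_1\approx1.1$. The sources retained in Ref.~\onlinecite{GPS03} correspond to $q\sim J$. They make up a fraction of order $J^{1/2}$ of the integral.

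The total force $\tilde f=P\Lambda_i+\delta\cdot y$ thus has, on the scale $b^3$, the distribution $F_P$. It is asymptotically independent of $S_i$.

\section{Reduction to a single oscillator}
\label{single}

We now put oscillator $i$ back. Its displacement $x$ deforms the surroundings and may flip distant pairs. We show that both effects reduce to a shift of its stiffness. Such a shift was obtained for a cluster of stiff neighbors in Ref.~\onlinecite{GPS03}, and it also appears in mean-field theory.\cite{rainone,bouch}

\subsection{Response of the surroundings}

Let $X$ solve Eq.~(\ref{X}) in the cavity system with $\varphi=b^3/J$. Put
\[
m=\sum_j|\delta_j|X_j,\qquad\zeta=J^{1/200},\qquad Q=\zeta^{-20}.
\]
By Eq.~(\ref{meanX}), $\av m\prec b^3$. Except on an event of probability $\prec\zeta$ we therefore have $m\le b^3/\zeta$, and we assume this from now on.

The matrix $K$ is not positive, so we define the response with the displaced oscillators stiffened:
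\begin{equation}
u=(K+Q\,{\rm diag}\,X^2)^{-1}\delta,\qquad h=\delta-Ku,\qquad\Delta=\delta\cdot u .
\label{u}
\end{equation}
The residual force is $h_j=QX_j^2u_j$. None of these quantities depends on the $\Lambda$'s or on $\kappa_i$.

Consider $A={\rm diag}(\kappa+QX^2)-(|J_{jk}|)$. It satisfies $(AX)_j=\varphi+(Q-\frac14)X_j^3>0$. The expansion of $A^{-1}$ about its diagonal therefore converges, and it dominates that of the inverse in Eq.~(\ref{u}). Thus $|u|\le w=A^{-1}|\delta|$ componentwise. The identity $w\cdot AX=m$ gives
\begin{equation}
\|u\|\le\frac m\varphi\le\frac J\zeta,\qquad
\sum_j|u_j|X_j^3\le\frac{2m}{Q}\le2\zeta^{19}b^3,\qquad
\sum_j|h_j|X_j\le2m .
\label{ub}
\end{equation}
By H\"older's inequality,
\begin{equation}
\|h\|\le Q\,(m/\varphi)^{1/3}(2m/Q)^{2/3}\le2\zeta^{59}b^2 .
\label{hb}
\end{equation}

Next we evaluate $\Delta$. The probability that some $\kappa_j$ within the range $R$ is below $R^{-4}$ is $O(1/R)$. Moreover $\av{\kappa^{-1};\kappa>R^{-4}}\le C\ln R$. Hence $\sum_j|\delta_j|/\kappa_j\le J/\zeta$, except with probability $\prec\zeta$. Inserting $\kappa_ju_j=\delta_j+\sum_kJ_{jk}u_k-h_j$ in the definition of $\Delta$, we find
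\begin{equation}
\Delta=J^2\big[S_i+O(J/\zeta^2)\big].
\label{Delta}
\end{equation}
Also $|\Delta|\le J\|u\|\le J^2/\zeta$.

Let $z$ minimize $U^c(z)-x\,\delta\cdot z$, and write $z=xu+\tilde z$. The equilibrium condition reads
\[
(K\tilde z)_j+(\tilde z_j+xu_j)^3=P\Lambda_j+xh_j .
\]
For any $\alpha$ we have $(\tilde z_j+\alpha)^3=\alpha^3+\tilde z_j(\tilde z_j^2+3\tilde z_j\alpha+3\alpha^2)$, and the last bracket is at least $\tilde z_j^2/4$. So Eq.~(\ref{comp}) yields
\begin{equation}
|\tilde z_j|\le t(x)X_j,\qquad t(x)=\max\Big(1,\frac{P+|x|\,\|h\|+|x|^3\|u\|^3}{\varphi}\Big).
\label{tz}
\end{equation}
For $|x|\le J^{9/10}$ we have $t(x)=1$, because $b\gg J^{11/6}$.

The true ground state lies in this range. Its equation at site $i$ gives $|x_i|^3\le P+|x_i\Delta|+m\,t(x_i)$. With Eqs.~(\ref{ub}) and (\ref{hb}) this implies $|x_i|\le CJ/\zeta^{1/2}$.

\subsection{Effective potential}

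The displacement $x_i$ minimizes
\[
W(x)=\frac{\kappa_ix^2}{2}+\frac{x^4}{4}-P\Lambda_ix-G(x),\qquad G(x)=\max_z\,[x\,\delta\cdot z-U^c(z)]+U^c(y).
\]
The substitution $z=xu+\tilde z$ gives exactly
\[
x\,\delta\cdot z-U^c(z)=\frac{\Delta x^2}{2}+x\,h\cdot\tilde z-U^c(\tilde z)
+\Big\{\frac{x^2}{2}u\cdot h+xP\,\Lambda\cdot u-\frac14\sum_j\big[(\tilde z_j+xu_j)^4-\tilde z_j^4\big]\Big\}.
\]
Let $|x|\le J^{9/10}$. With or without the braces, the maximum is attained in the box $|\tilde z_j|\le X_j$. In this box the last term is at most $4|x|\sum_j|u_j|X_j^3+4x^4\|u\|^4$ in modulus. The braces are therefore $O(\zeta^{19}(b^4+x^4))$.

The equilibrium condition for $y$ gives in addition
\[
h\cdot y=\delta\cdot y-\sum_ju_j(P\Lambda_j-y_j^3)=\delta\cdot y+O(\zeta^{19}b^3).
\]
Consequently
\begin{align}
G(x)&=\Delta x^2/2+x\,\delta\cdot y+B(x)+O\big(\zeta^{19}(b^4+x^4)\big),\label{G}\\
B(x)&=\max_z\,[x\,h\cdot z-U^c(z)]+U^c(y)-x\,h\cdot y .\nonumber
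\end{align}

The function $B$ contains all rearrangements of the surroundings, including avalanches. It is convex and nonnegative, and $B(0)=0$. Let $y'$ be the cavity ground state in the forces $P\Lambda+xh$. Since $U^c(y')\ge U^c(y)$,
\begin{equation}
B(x)\le x\,h\cdot y'-x\,h\cdot y\le4m|x| .
\label{B}
\end{equation}

On average $B$ is much smaller than this, because the shift $xh$ is hidden by the randomness of the external forces. The densities of the vectors $P\Lambda$ and $P\Lambda+xh$ differ in $L^1$ norm by at most $|x|\,\|h\|\,{\rm var}(D)/P$, where ${\rm var}(D)$ is the total variation of $D$. The two terms in the middle of Eq.~(\ref{B}) are the same function of these two vectors, and it is bounded by $2m|x|$. Averaging over the $\Lambda$'s and using $b^3/P\le2\zeta^{-50}$, we get
\[
\av{B(x)}_\Lambda\le Cm\,x^2\|h\|/P\le C\zeta^8b^2x^2 .
\]
Thus $B(\pm b/\zeta)\le\zeta^5b^4$, except with probability $O(\zeta)$. By convexity the same bound holds for $|x|\le b/\zeta$. For larger $|x|$, Eq.~(\ref{B}) gives $B\le4\zeta^2x^4$.

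Let ${\cal G}$ be the event on which the bounds on $m$, on $\sum_j|\delta_j|/\kappa_j$ and on $B(\pm b/\zeta)$ all hold. It is independent of $\kappa_i$ and $\Lambda_i$, and its complement has probability $\prec\zeta$. On ${\cal G}$, for $|x|\le J^{9/10}$,
\begin{equation}
|W(x)-W_0(x)|\le C\zeta^2(b^4+x^4),\qquad W_0(x)=\frac{\tilde\kappa x^2}{2}+\frac{x^4}{4}-\tilde fx,\qquad\tilde\kappa=\kappa_i-\Delta .
\label{W}
\end{equation}

Let $x_0$ be the global minimum of $W_0$. It lies in the same range, since $|x_0|^3\le|x_0\Delta|+P+m$. It satisfies $\tilde\kappa+x_0^2\ge0$, so the curvature there obeys
\begin{equation}
\mu=\tilde\kappa+3x_0^2\ge\max(|\tilde\kappa|,2x_0^2).
\label{mu}
\end{equation}
The identity
\[
W_0(x)-W_0(x_0)=\tfrac14(x^2-x_0^2)^2+\tfrac12(\tilde\kappa+x_0^2)(x-x_0)^2
\]
and Eq.~(\ref{W}) now give
\begin{equation}
|x_i^2-x_0^2|\le C\zeta(b^2+\mu).
\label{xi}
\end{equation}

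\section{Density of states}
\label{dos}

Let $\Pi$ project on the eigenvectors of $H$ with eigenvalues below $\lambda=\omega^2$. By translation invariance ${\cal N}(\omega)=\av{\Pi_{ii}}$. We split this average at the stiffness $\tau=J^2/\zeta^{1/2}$.

\subsection{Contributions that can be neglected}

We need an estimate of Wegner type\cite{wegner} for the susceptibility $\chi=H^{-1}$. The ground state energy is concave in $\Lambda_l$ and in $\kappa_l$. Hence $x_l$ increases with $\Lambda_l$, and $|x_l|$ decreases with $\kappa_l$. The derivatives are, almost everywhere, $P\chi_{ll}$ and $-\chi_{ll}|x_l|$. Jumps only add to the variation, so
\[
\int_{|x_l|\le\epsilon}\chi_{ll}\,d\Lambda_l\le\frac{2\epsilon}{P},\qquad
\int_{|x_l|>\epsilon}\chi_{ll}\,d\kappa_l\le\ln\frac{\bar X}{\epsilon}.
\]
Take $\epsilon=J^{10}$ and use $\Pi_{ll}\le\lambda\chi_{ll}$. Averaging over $\kappa_l$ and $\Lambda_l$ alone, with everything else fixed, we obtain
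\begin{equation}
\av{\Pi_{ll};\,\kappa_l\le\kappa}_{\kappa_l,\Lambda_l}\le C\lambda\,p(\kappa)\ln(1/J),\qquad J^2\le\kappa\le1 .
\label{weg}
\end{equation}

The event that $\kappa_i\le\tau$ and ${\cal G}$ fails therefore contributes $\prec\lambda p(\tau)\zeta$. This is $o(J^{2a-2}b^2)$.

For $\kappa_i>\tau$ we use $(H_{ii}-H)\Pi{\bf e}_i=\sum_kJ_{ik}\Pi{\bf e}_k$, where ${\bf e}_k$ are the unit vectors. Since $H_{ii}-\lambda\ge\kappa_i/2$, the Cauchy--Schwarz inequality gives
\[
\Pi_{ii}\le4\kappa_i^{-2}\bar J\sum_k|J_{ik}|\Pi_{kk}.
\]
Applying Eq.~(\ref{weg}) at the sites $k$, with $\kappa=1$, we find
\[
\av{\Pi_{ii};\kappa_i>\tau}\prec J^2\lambda\tau^{a-2}=J^{2a-2}\lambda\,\zeta^{1-a/2}.
\]
This is negligible too, because $a<2$.

\subsection{The main contribution}

On ${\cal G}$ the vector ${\bf e}_i+u$ is almost an eigenvector of $H$. Put $\mu'=\tilde\kappa+3x_i^2$. By Eq.~(\ref{xi}), $\mu'=\mu+O(\zeta(b^2+\mu))$.

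The vector $(H-\mu')({\bf e}_i+u)$ vanishes at site $i$. At the other sites it equals $-h_j+3z_j^2u_j-\mu'u_j$. Since $|z_j|\le X_j+|x_iu_j|$, Eqs.~(\ref{ub}) and (\ref{hb}) bound its Euclidean norm by $C(\zeta^{59}b^2+J\mu/\zeta)$.

Suppose that $|\mu-\lambda|\ge\zeta^{1/2}b^2$. Then $\mu$ and $\mu'$ lie on the same side of $\lambda$, and $|\mu'-\lambda|\ge|\mu-\lambda|/2\ge\zeta^{1/2}(b^2+\mu)/C$. The projection of ${\bf e}_i+u$ on the spectrum on the other side of $\lambda$ therefore has norm at most
\[
\frac{C(\zeta^{59}b^2+J\mu/\zeta)}{|\mu-\lambda|}\le\frac{C\zeta^{58}b^2}{b^2+\mu}+\frac{CJ}{\zeta}.
\]
Using $\|u\|\le J/\zeta$ and Eq.~(\ref{mu}), and writing $\Theta$ for the step function, we arrive at
\begin{equation}
\big|\Pi_{ii}-\Theta(\lambda-\mu)\big|\le C\Big(\frac{\zeta^{116}b^4}{b^4+\tilde\kappa^2}+\frac{J^2}{\zeta^2}\Big).
\label{Pi}
\end{equation}
The average of the right side over $\kappa_i\le\tau$ is at most $C[p(\tau)\zeta^{116}b^2+\tau^aJ^2/\zeta^2]$. This is $o(J^{2a-2}b^2)$, since $J^4/b^2\le J^{1/3}$.

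Up to negligible terms, ${\cal N}(\omega)$ thus lies between the two probabilities
\[
{\rm Prob}\big({\cal G},\ \kappa_i\le\tau,\ \mu\le\lambda\pm\zeta^{1/2}b^2\big).
\]
We integrate over $\kappa_i=\tilde\kappa+\Delta$. By Eq.~(\ref{mu}), only $|\tilde\kappa|\le Cb^2\ll J^2$ contributes. By Eq.~(\ref{Delta}), the density of $\kappa_i$ there, divided by $J^{2a-2}$, differs from $aS_i^{a-1}$ by an amount that tends to zero in probability. It is bounded by $a(S_i+1)^{a-1}$, which is uniformly integrable because $a-1<1$. The restrictions to ${\cal G}$ and to $\kappa_i\le\tau$ can therefore be dropped.

In units of $b$, the length of the set $\{\tilde\kappa:\mu\le\lambda\}$ is a bounded continuous function of $\lambda$ and $\tilde f$, for bounded $\lambda$. Indeed, $\mu$ is continuous and takes each value at finitely many $\tilde\kappa$. The joint limit law of $S_i$ and $\tilde f$ from Sec.~\ref{forces} then gives
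\[
{\cal N}(\omega)=p_0\int\!\!\int d\tilde\kappa\,d\tilde f\;F_P(\tilde f)\,\Theta(\lambda-\mu)+o(J^{2a-2}b^2).
\]

The rest is the familiar integral of the soft potential model.\cite{IKP} We change variables by $\tilde\kappa=\mu-3x_0^2$ and $\tilde f=\mu x_0-2x_0^3$. The Jacobian is $\mu$, and $x_0$ is the global minimum precisely when $2x_0^2\le\mu$. Setting $x_0=v\sqrt{\mu/2}$ yields Eq.~(\ref{main}). This completes the proof of the theorem.

\section{Shift of the Boson peak}

From here on $\ob$ denotes the position of the maximum of $g_P(\omega)/\omega^2$. The function (\ref{main}) has the limits
\[
g_P\simeq2\sqrt2\,p_0F_P(0)\,\omega^4\quad(\omega\ll b),\qquad g_P\simeq3p_0\,\omega\quad(\omega\gg b).
\]
The part $v^2<2/3$ of the integral comes from $\tilde\kappa>0$. It has the form used in Refs.~\onlinecite{GPS03} and \onlinecite{GPS05}. The remainder comes from $\tilde\kappa<0$ and supplies one third of the linear DOS.

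The position of the peak has the scaling form
\begin{equation}
\ob=f_0^{1/3}\,\Omega(P/f_0),
\label{scal}
\end{equation}
where $\Omega$ depends only on $D(\Lambda)$. The crossover pressure is therefore $f_0\propto J^{n+5/2}$. Below we write $\eta(v)=v(1-v^2)/\sqrt2$. This function is concave on $[0,1]$, with maximum $\eta_m=(2/27)^{1/2}$.

\subsection{Low pressure}

For $P/f_0\to0$ the reduced DOS is proportional to $f_0^{-1/3}\Psi(t)$, where
\[
\Psi(t)=\int_0^1\frac{e^{2t/3}\,dv}{1+e^{2t}\eta(v)^2},\qquad t=\ln(\omega^3/f_0).
\]
In Appendix \ref{appC} we show that $\Psi$ has a single maximum $t_0$, with $\Psi''(t_0)<0$. Hence
\begin{equation}
\ob(0)=e^{t_0/3}c_n^{1/3}\,J^{(2n+5)/6}.
\label{wb0}
\end{equation}
This exceeds the earlier estimate $J^{1+n/3}$ by a factor of order $J^{-1/6}$. The exponents are $7/6$ and $3/2$ for $n=1$ and $2$, in place of $4/3$ and $5/3$.

To find the initial shift, expand $F_P$ in $P$. Odd orders vanish, and the second order is $\frac12P^2\av{\Lambda^2}\partial_f^2F_0$. A Lorentzian satisfies $\partial_f^2F_0=-\partial_{f_0}^2F_0$. On $f_0^{-1/3}\Psi(t)$ the operator $f_0^2\partial_{f_0}^2$ acts as $(\frac13+\partial_t)(\frac43+\partial_t)$. Thus $\Psi$ is replaced by
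\[
\Psi-\frac{P^2\av{\Lambda^2}}{2f_0^2}\Big(\frac49\Psi+\frac53\Psi'+\Psi''\Big)+O(P^4/f_0^4).
\]
Since $F_P/F_0\to1$ uniformly, the global maximum stays near $t_0$, and
\begin{equation}
\ob(P)=\ob(0)\Big[1+\beta\,\frac{\av{\Lambda^2}P^2}{f_0^2}+O\Big(\frac{P^4}{f_0^4}\Big)\Big],\qquad
\beta=\frac16\Big(\frac53+\frac{\Psi'''(t_0)}{\Psi''(t_0)}\Big).
\label{low}
\end{equation}
An elementary quadrature gives the approximate values $e^{t_0/3}\approx1.7$ and $\beta\approx0.2$.

There is no term linear in $|P|$. A quadratic onset was found in Ref.~\onlinecite{GPS05} when both distributions were taken to be Gaussian. Equation (\ref{low}) shows that it holds although the internal forces are Lorentzian. The linear onset in Eq.~(\ref{old}) comes from the infinite variance assumed there for $\Lambda$.

\subsection{High pressure}

For $P\gg f_0$ put $s=\omega/P^{1/3}$. The rescaled density $PF_P(P\Lambda)$ tends to $D(\Lambda)$ in every $L^q$, $1\le q<\infty$. The values of $\eta(v)$ have a density that is bounded apart from an inverse square root at $\eta_m$. It follows that
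\[
\frac{P^{1/3}}{p_0}\,\frac{g_P(\omega)}{\omega^2}\to2\sqrt2\,s^2\int_0^1dv\,D\big(s^3\eta(v)\big).
\]
The convergence is uniform in $s$, since both sides are at most $C\min(s^2,1/s)$. Thus $\ob/P^{1/3}$ approaches the set of maxima of the right side. This proves the $P^{1/3}$ law, and the height of the peak falls as $P^{-1/3}$.

For $\Lambda$ uniform on $[-1,1]$ the integral is half the length of the set where $s^3\eta(v)\le1$. This length equals $1$ up to $s^3=1/\eta_m$. Beyond that point it is at most $1/(\eta_ms^3)$, by concavity. Hence
\begin{equation}
\ob\simeq(27/2)^{1/6}P^{1/3},\qquad g_P(\ob)/\ob^2\simeq3\cdot2^{1/6}\,p_0\,P^{-1/3}.
\label{high}
\end{equation}

\section{Comparison with simulation and experiment}

We have done no simulations, and the remarks of this section are not part of the proof.

For $n=1$ and $J=0.07$, Eq.~(\ref{cn}) gives $f_0\approx10^{-4}$. This is the lower end of the range of external forces over which the shift was followed in Ref.~\onlinecite{GPS05}.

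The simulations of Ref.~\onlinecite{GPS03}, at $J\ge0.07$, were described by the exponent $1+n/3$. At such couplings $J^{1/2}$ is not small, so the two kinds of sources are not well separated. Also, the modes at the peak were found to extend over many oscillators, whereas by Eq.~(\ref{Pi}) they shrink to single ones as $J\to0$. A direct test at smaller $J$ needs no diagonalization. The mean absolute displacement at $P=0$ should scale as $J^{n+3/2}$, not as $J^{n+2}$.

Measured shifts have been fitted successfully by Eq.~(\ref{old}).\cite{GPS05} In view of Eq.~(\ref{low}), a linear onset is not by itself evidence for the random force mechanism. Within the model it requires either very broadly distributed deformation potentials or a pressure dependence of the other parameters, such as $J$. Either would also be compatible with the unchanged shape of the peak reported for polymers.\cite{niss,hong}

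\section{Conclusion}

We have derived the Boson peak and its pressure dependence from the many-oscillator energy (\ref{U}), with no assumption about the ground state or the internal forces. At weak coupling the spectrum is given by Eqs.~(\ref{main}) and (\ref{par}). Pairs of soft oscillators set the position of the peak, $\ob\propto J^{(2n+5)/6}$. The shift starts as $P^2$ and crosses over to $P^{1/3}$ at $P\sim J^{n+5/2}$.

The result concerns the global minimum and the integrated DOS on the scale of the peak. Zero pressure is reached as the limit $P/f_0\to0$ within the conditions (\ref{cond}). The spectrum at exactly $P=0$, an infinite range $R$ at fixed $J$, and metastable states are not covered.

\appendix

\section{Mean displacements}
\label{appA}

Let ${\cal C}$ be a random set of sites, and let $0\le Z_j\le\bar Z$ vanish on ${\cal C}$. Suppose that $\kappa_jZ_j\le\sum_k|J_{jk}|Z_k+\varphi_j$ outside ${\cal C}$, and that the joint law of all these quantities is translation invariant. Let $1_j$ be the indicator of $\kappa_j\le J^2$. Put $\theta_j=1/\kappa_j$ if $\kappa_j>J^2$ and $j\notin{\cal C}$, and $\theta_j=0$ otherwise. Then
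\[
Z_j\le\bar Z1_j+\theta_j\Big(\varphi_j+\sum_k|J_{jk}|Z_k\Big).
\]
Insert this inequality once into itself and average. By translation invariance the term that still contains $Z$ is $\av{Z_lY_l}$, where
\[
Y_l=\sum_{k,j}|J_{lk}|\theta_k|J_{kj}|\theta_j .
\]
Each $\theta_j$ is bounded by a function of $\kappa_j$ alone, whose $a$th moment is $a\ln J^{-2}$. Since $j\ne k$, Minkowski's inequality gives $\av{Y^a}\prec J^{2a}$. Moreover $Z_lY_l\le Z_l/2+2\bar ZY_l^a$, and $\av{1_j}=J^{2a}$. Therefore
\begin{equation}
\av{Z_j}\prec\bar ZJ^{2a}+\av{\theta_j\varphi_j}+\sum_k\av{\theta_j|J_{jk}|\theta_k\varphi_k}.
\label{gen}
\end{equation}
With ${\cal C}$ empty, $Z=X$ and $\bar Z=\bar X$, this is Eq.~(\ref{meanX}).

To prove Eq.~(\ref{struct}), put $\gamma=1/40$ and let $X$ solve Eq.~(\ref{X}) on the full lattice with $\varphi=P$. Then $|y_j|\le X_j$. The mean number of soft pairs containing a given site is at most $CJ^{2a-7\gamma}$. The cavity system does not depend on $\kappa_i$. At the cost of a factor $2$ we may therefore restrict the average to $\kappa_i>J^{1-\gamma}$, so that no soft pair contains $i$.

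{\em Sites outside the soft pairs.} If $\kappa_j>J^{1-\gamma}$, Eq.~(\ref{Xbar}) gives $X_j\prec J^\gamma\bar X$. Otherwise all sites within the distance $J^{-\gamma}$ of $j$ have $\kappa_k>J^{1-\gamma}$, and Eq.~(\ref{X}) gives
\[
X_j^3\prec J\bar X(J^\gamma+E_j)+P,\qquad E_j=\sum_{J^{-\gamma}<r_{jk}\le R}e_k/r_{jk}^3 .
\]
The terms of $E_j$ are independent and at most $J^{3\gamma}$, and $\av{E_j}\prec J$. Hence $\av{\exp(J^{-3\gamma}E_j)}\le C$, and the probability of $E_j>J^\gamma$ is at most $C\exp(-J^{-2\gamma})$.

Let ${\cal C}$ consist of these exceptional sites and of the members of soft pairs. Outside ${\cal C}$ we have $X_j\le J^{\gamma/4}\bar X$. We apply Eq.~(\ref{gen}) to $X$ restricted to the complement of ${\cal C}$, with
\[
\bar Z=J^{\gamma/4}\bar X,\qquad\varphi_j=P+\bar X\sum_{l\in{\cal C}}|J_{jl}| .
\]
The exceptional sites contribute less than any power of $J$, to the sources and to $\av{|y_j|}$. A site with $\theta_j\ne0$ differs from both members of any soft pair, so the averages in Eq.~(\ref{gen}) can be bounded by products. The result is
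\[
\av{X_j;\,j\notin{\cal C}}\prec J^{2a+1/2}(J^{\gamma/4}+J^{1-7\gamma})+P .
\]

{\em Sites in a soft pair $\{j,k\}$.} The displacements $(y_j,y_k)$ minimize $V$ in the forces exerted by the pressure and by all other sites. The force on $j$ is bounded by
\[
\Phi_j=P+\bar X\sum_{l\ne k}|J_{jl}|e_l ,
\]
and similarly for $k$. These bounds do not depend on $\kappa_j$ or $\kappa_k$, and their means are $\prec J^{5/2}$. Equation (\ref{Vstab}) gives
\[
\big||y_j|-|\xi|\big|^4\le(y_j^2-\xi^2)^2\le8\bar X(\Phi_j+\Phi_k).
\]
The mean error per pair is thus $\prec J^{3/4}$, and the mean error per site is $\prec J^{2a+3/4-7\gamma}$. Sites that belong to several soft pairs add at most $C\bar XJ^{3a(1-\gamma)-6\gamma}$. Both amounts are smaller than $J^{2a+1/2+\gamma/4}$. This proves Eq.~(\ref{struct}).

\section{Poisson limit}
\label{appB}

Let $\xi'_j\ge0$ be independent of $\delta$ and bounded by a translation invariant field $\bar\xi_j$. Truncate the symmetric terms $\delta_j\xi'_j$ at $f$ and use Chebyshev's inequality. This gives
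\begin{equation}
{\rm Prob}(|\delta\cdot\xi'|>f)\le\sum_j\big\langle\min(1,\delta_j^2\xi_j'^2/f^2)\big\rangle\le CJ\av{\bar\xi}/f .
\label{weak}
\end{equation}

First discard the soft pairs with $r_{jk}>T$ or with a stiffness above $TJ$. The sum and the integral in Eq.~(\ref{cn}) converge. The discarded pairs therefore have a mean displacement per site of at most $\epsilon_TJ^{2a+1/2}$, where $\epsilon_T\to0$ as $T\to\infty$. By Eq.~(\ref{weak}) their force is negligible on the scale $f_0$.

Next keep only pairs whose distance from $i$ lies between $R_0/T'$ and $T'R_0$, where $R_0=J^{-2a/3}\ll R$. A closer pair occurs with probability $O(T'^{-3})$. The force of the more distant ones has variance $O(f_0^2T'^{-3})$.

There remain $O(J^{-2a})$ candidate pairs, each present with probability $O(J^{2a})$. The presence of one is independent of all candidates that share no site with it. We use the theorem of Arratia, Goldstein and Gordon.\cite{AGG} It bounds the total variation distance between such a family of events and the Poisson family with the same means by $C(b_1+b_2)$. Here $b_1$ is the sum of the products of probabilities over dependent couples of events, including each event with itself. The sum $b_2$ is that of the joint probabilities over distinct dependent couples. In our case $b_1=O(J^{2a})$ and $b_2=O(J^a)$.

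Disjoint pairs have independent stiffnesses and couplings. With lengths measured in units of $R_0$, the pairs thus converge to a Poisson process with independent marks, and both members of a pair have the same limiting position. The process is independent of the variables within any fixed distance of $i$. These variables determine $S_i$ to any accuracy in probability. Letting $J\to0$, then $T'\to\infty$, then $T\to\infty$, we obtain the Lorentzian of width (\ref{f0}), independent of $S$.

\section{Uniqueness of the maximum}
\label{appC}

We use the idea behind Ibragimov's theorem on unimodal convolutions.\cite{ibr} With $s=\ln\eta$ and $s_m=\ln\eta_m$,
\[
\Psi(t)=\int_{-\infty}^{s_m}\rho(s)\,\psi(t+s)\,ds,\qquad\psi(t)=\frac{e^{2t/3}}{1+e^{2t}},\qquad\rho=\eta^{1/3}\sum\frac{1}{|\eta'(v)|}.
\]
The sum runs over the two branches of $v(\eta)$. Since $\eta(v)$ is concave, $\rho$ increases with $s$. It diverges as $(s_m-s)^{-1/2}$.

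Let $\Psi'(t)=0$, and let $c$ be the value of $\psi'/\psi$ at $t+s_m$. The ratio $\psi'/\psi$ is strictly decreasing. Hence $\phi(s)=\psi'(t+s)-c\,\psi(t+s)$ is positive for $s<s_m$, and it vanishes linearly at $s_m$. Integration by parts gives
\[
\Psi''(t)=\Psi''(t)-c\,\Psi'(t)=\int\rho\,\phi'\,ds=-\int\phi\,d\rho<0 .
\]
Every stationary point is thus a nondegenerate maximum. As $\Psi$ is positive and vanishes at $t\to\pm\infty$, there is exactly one.

\begin{thebibliography}{99}
\bibitem{niss} K. Niss, B. Begen, B. Frick, J. Ollivier, A. Beraud, A. Sokolov, V. N. Novikov, and C. Alba-Simionesco, Phys. Rev. Lett. {\bf 99}, 055502 (2007).
\bibitem{hong} L. Hong, B. Begen, A. Kisliuk, C. Alba-Simionesco, V. N. Novikov, and A. P. Sokolov, Phys. Rev. B {\bf 78}, 134201 (2008).
\bibitem{GPS03} V. L. Gurevich, D. A. Parshin, and H. R. Schober, Phys. Rev. B {\bf 67}, 094203 (2003); cond-mat/0203165.
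\bibitem{IKP} M. A. Il'in, V. G. Karpov, and D. A. Parshin, Sov. Phys. JETP {\bf 65}, 165 (1987).
\bibitem{GC} V. Gurarie and J. T. Chalker, Phys. Rev. B {\bf 68}, 134207 (2003).
\bibitem{PSG07} D. A. Parshin, H. R. Schober, and V. L. Gurevich, Phys. Rev. B {\bf 76}, 064206 (2007).
\bibitem{GPS05} V. L. Gurevich, D. A. Parshin, and H. R. Schober, Phys. Rev. B {\bf 71}, 014209 (2005); cond-mat/0407565.
\bibitem{rainone} C. Rainone, P. Urbani, F. Zamponi, E. Lerner, and E. Bouchbinder, arXiv:2010.11180.
\bibitem{bouch} E. Bouchbinder, E. Lerner, C. Rainone, P. Urbani, and F. Zamponi, arXiv:2012.11558.
\bibitem{moriel} A. Moriel, E. Lerner, and E. Bouchbinder, arXiv:2304.03661.
\bibitem{suda} M. Suda, E. Lerner, and E. Bouchbinder, arXiv:2607.23603.
\bibitem{pettinari} T. Pettinari, E. Lerner, and G. D\"uring, arXiv:2611.27564.
\bibitem{wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{AGG} R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. {\bf 17}, 9 (1989), Theorem 2.
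\bibitem{ibr} I. A. Ibragimov, Theory Probab. Appl. {\bf 1}, 255 (1956).
\end{thebibliography}
\end{document}
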